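\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of the integral representation for\\[1mm]
linear evolution PDEs on a finite interval}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fokas and Pelloni expressed the solution of a linear evolution PDE of
arbitrary order on a finite interval as an integral, in the complex
$k$-plane, of transforms of the initial and boundary data. We give a short,
self-contained proof of their formula for every admissible symbol and all
uncoupled boundary conditions with the correct number at each end, including
those of Robin type. The proof does not locate the zeros of the relevant
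determinant. It consists of one estimate, which comes from two Vandermonde
matrices, followed by Cauchy's theorem in each half plane.

The same estimate shows when the integral can be replaced by a series. For even
order this is always possible. For odd order it is impossible in general,
although it is possible for $t>0$ when the boundary conditions are homogeneous.
\end{abstract}

\section{Introduction}

A linear evolution equation with constant coefficients,
\begin{equation}
q_t+\omega(-i\partial_x)q=0,\qquad 0<x<L,\quad 0<t\le T,
\label{pde}
\end{equation}
is specified by the polynomial $\omega(k)$, its {\em symbol}. Three standard
cases will serve as examples:

\vspace{2mm}
{\bf (a)} the Schr\"odinger equation $iq_t+q_{xx}=0$, with $\omega(k)=ik^2$;

{\bf (b)} the heat equation $q_t-q_{xx}=0$, with $\omega(k)=k^2$;

{\bf (c)} the linearised KdV equation $q_t+q_x+q_{xxx}=0$, with
$\omega(k)=i(k-k^3)$.

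\vspace{2mm}
The main result of Fokas and Pelloni \cite{FP} is an integral formula for $q$
which involves only the given data. It is stated as the Theorem below.

\subsection*{Notations}
Let $n$ be the degree of $\omega$ and $a$ its leading coefficient. The letter
$C$ denotes various constants.
\begin{itemize}
\item[(i)] For a function $\phi$ on $[0,L]$ we set
$\hat\phi(k)=\int_0^L\e^{-ikx}\phi(x)dx$. We write $q_0=q(\cdot,0)$, and
$\hat q(t,k)$ for the transform of $q(\cdot,t)$.

\item[(ii)] The polynomials $c_j(k)$ and $X_y(k)$, for
$y=(y_0,\dots,y_{n-1})\in\mathbb C^n$, are defined by
\begin{equation}
\sum_{j=0}^{n-1}c_j(k)(i\lambda)^j=i\,\frac{\omega(k)-\omega(\lambda)}{k-\lambda},
\qquad X_y(k)=\sum_{j=0}^{n-1}c_j(k)y_j .
\label{cj}
\end{equation}
Since $c_j$ has degree $n-1-j$, the map $y\mapsto X_y$ is an isomorphism onto
the polynomials of degree less than $n$.

\item[(iii)] The boundary values are $f_j(t)=\partial_x^jq(0,t)$ and
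$g_j(t)=\partial_x^jq(L,t)$, $0\le j<n$. For a function $h(t)$ we set
$\tilde h(t,k)=\int_0^t\e^{\omega(k)s}h(s)ds$. We abbreviate
$\tilde f=\sum_jc_j\tilde f_j$ and $\tilde g=\sum_jc_j\tilde g_j$.

\item[(iv)] $D=\{k:\re\omega(k)<0\}$ and $D^\pm=\{k\in D:\pm\im k>0\}$.
Boundaries are oriented with the domain on the left.
\end{itemize}

\subsection*{Statement of the problem and assumptions}
{\em Let $n\ge2$, and let $\re\omega(k)\ge0$ for real $k$. Then $\re a\ge0$,
and $\re a=0$ if $n$ is odd. Set
\begin{equation}
N=\begin{cases}
n/2,& n\text{ even},\\
(n+1)/2,& n\text{ odd},\ \im a>0,\\
(n-1)/2,& n\text{ odd},\ \im a<0.
\end{cases}
\label{N}
\end{equation}
Let $q\in C^n([0,L]\times[0,T])$ solve (\ref{pde}) with the boundary conditions
\begin{equation}
A\,(f_0,\dots,f_{n-1})^{\sf T}=h_0(t),\qquad
B\,(g_0,\dots,g_{n-1})^{\sf T}=h_L(t),
\label{bc}
\end{equation}
where $A$ and $B$ are constant matrices of full rank, with $N$ and $n-N$ rows
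respectively. The problem is to express $q$ in terms of $q_0$, $h_0$ and $h_L$.}

\vspace{2mm}
As in \cite{FP}, the existence of $q$ is assumed. The first order case is
covered in Remark 4.3.

Let $\lambda_1,\dots,\lambda_n$ be the roots of $\omega(\lambda)=\omega(k)$; one
of them is $k$. Consider the following linear system for $y,z\in\mathbb C^n$,
which contains only the data:
\begin{equation}
\begin{gathered}
Ay=\tilde h_0(t,k),\qquad Bz=\tilde h_L(t,k),\\
X_y(\lambda_l)-\e^{-i\lambda_lL}X_z(\lambda_l)=\hat q_0(\lambda_l),
\qquad l=1,\dots,n.
\end{gathered}
\label{data}
\end{equation}

\noindent{\bf Theorem.} {\em The system (\ref{data}) has a unique solution for
all $k$ outside a discrete set, and $\Phi^+(t,k)=X_y(k)$, $\Phi^-(t,k)=X_z(k)$
are meromorphic in $k$. Let $\Gamma^\pm$ be the boundary of the domain obtained
from $D^\pm$ by removing a small disc about each pole of $\Phi^\pm$ in
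$\overline{D^\pm}$. Then, for $0<x<L$ and $0<t\le T$,
\begin{equation}
\begin{split}
2\pi q(x,t)={}&\int_{\mathbb R}\e^{ikx-\omega(k)t}\hat q_0(k)\,dk
-\int_{\Gamma^+}\e^{ikx-\omega(k)t}\Phi^+(t,k)\,dk\\
&-\int_{\Gamma^-}\e^{ik(x-L)-\omega(k)t}\Phi^-(t,k)\,dk .
\end{split}
\label{rep}
\end{equation}
The integrals are limits of their parts inside the curves
$|\omega(k)|=|a|r_m^n$, for a sequence $r_m\to\infty$ independent of the data.
The discs are chosen to miss these curves.}

\subsection*{The method}
The global relation, the use of the roots $\lambda_l$ and the contours
$\partial D^\pm$ are due to Fokas \cite{F97,F02}, and were adapted to the
interval in \cite{FP01,P04}. The difficulty is to show that certain terms
containing the unknown $\hat q(t,\lambda_l)$ contribute nothing. In \cite{FP}
this is checked in examples. For general order it is referred to earlier work,
including \cite{P04}, and the zeros of the determinant are treated using
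\cite{P05} and the theory of exponential sums. Smith \cite{S12} and Fokas and
Smith \cite{FS} allow arbitrary boundary conditions for monomial symbols. They
write the unknown terms as explicit quotients of determinants, and relate the
decay of these quotients to well-posedness. Polynomial symbols are treated in
\cite{ABS}, under a further hypothesis on the spatial operator. A different
approach for examples (b) and (c), by reduction to the half line, is given in
\cite{OMK}.

The present proof has three steps.

\vspace{2mm}
{\it (a) Subtraction.} The error made in dropping the unknown terms solves an
$n\times n$ system for two polynomials (section \ref{elements}).

\vspace{1mm}
{\it (b) One estimate.} Order the roots by imaginary part and rescale. At
infinity the matrix of this system becomes block triangular with two
Vandermonde blocks, except in one configuration, which is handled by the choice
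of $r_m$ (section \ref{det}).

\vspace{1mm}
{\it (c) Truncation.} We apply Cauchy's theorem to the truncated contours, so
the estimate is needed only on the closing arcs (section \ref{integral}).

\vspace{2mm}
Thus we need no bound along $\Gamma^\pm$, no analysis of dominant exponentials
sector by sector, and no theorem on the zeros of exponential sums. The
rescaling, the Vandermonde minors and the expanding contours are classical
devices of Birkhoff \cite{B}; see also \cite{Na}. Our contribution is to arrange
them so that nothing else is required.

The proof of the Theorem ends in section \ref{integral}. The statements of
\cite{FP} about series are taken up in section \ref{series} and the Appendix.

\section{The elements of the method}\label{elements}

\subsubsection*{(a) The global relation}
Let $X=\sum_jc_j(k)\partial_x^jq$. By (\ref{cj}),
\begin{equation}
(\partial_x-ik)X=\bigl(\omega(k)-\omega(-i\partial_x)\bigr)q ,
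\label{div}
\end{equation}
so (\ref{pde}) gives
$(\e^{-ikx+\omega(k)t}q)_t=(\e^{-ikx+\omega(k)t}X)_x$. Integrating over
$[0,L]\times[0,t]$, we find
\begin{equation}
\tilde f(t,k)-\e^{-ikL}\tilde g(t,k)=\hat q_0(k)-\e^{\omega(k)t}\hat q(t,k),
\qquad k\in\mathbb C .
\label{gr}
\end{equation}
One integration by parts gives $\e^{-\omega t}\tilde f_j=O(1/\omega)$ when
$\re\omega\ge0$, and similarly for $\tilde g_j$. Hence
\begin{equation}
\e^{-\omega(k)t}\tilde f,\ \ \e^{-\omega(k)t}\tilde g=O(1/k),
\qquad k\to\infty,\quad k\notin D .
\label{outside}
\end{equation}

\subsubsection*{(b) The system for the error}
The spaces of polynomials $V=\{X_y:Ay=0\}$ and $W=\{X_z:Bz=0\}$ have dimensions
$n-N$ and $N$. Given $\phi\in C^1[0,L]$ and $\mu\in\mathbb C$, we seek $F\in V$
and $G\in W$ such that
\begin{equation}
F(\lambda_l)-\e^{-i\lambda_lL}G(\lambda_l)=\hat\phi(\lambda_l),
\qquad l=1,\dots,n,
\label{sys}
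\end{equation}
where the $\lambda_l$ are the roots of $\omega(\lambda)=\mu$. We set
$\Psi^+_\phi(k)=F(k)$ and $\Psi^-_\phi(k)=G(k)$, with $\mu=\omega(k)$.

The determinants in Cramer's rule for (\ref{sys}) are entire and alternating in
the $\lambda_l$. After division by $\prod_{j<l}(\lambda_l-\lambda_j)$ they are
symmetric, hence entire functions of $\mu$. Let $\Delta(\mu)$ be the resulting
denominator. The Lemma below shows that $\Delta\not\equiv0$. So (\ref{sys}) is
uniquely solvable for $\mu$ outside a discrete set, and $\Psi^\pm_\phi$ are
meromorphic, with poles only where $\Delta(\omega(k))=0$.

The functions $\tilde f_j$, $\tilde g_j$ depend on $k$ only through $\omega(k)$.
By (\ref{gr}), the vectors $(\tilde f_j)$, $(\tilde g_j)$ therefore satisfy
(\ref{data}) with $\hat q_0(\lambda_l)$ replaced by
$\hat q_0(\lambda_l)-\e^{\mu t}\hat q(t,\lambda_l)$. Subtracting, we see that
(\ref{data}) is uniquely solvable whenever (\ref{sys}) is, and that
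\begin{equation}
\Phi^+=\tilde f+\e^{\omega t}\Psi^+,\qquad
\Phi^-=\tilde g+\e^{\omega t}\Psi^-,\qquad
\text{where }\Psi^\pm=\Psi^\pm_{q(\cdot,t)} .
\label{split}
\end{equation}
In particular, $\Phi^\pm$ is meromorphic and has the same poles as $\Psi^\pm$.

\subsubsection*{(c) The roots}
Near infinity, $\rho=(\omega(k)/a)^{1/n}$ is a conformal map with inverse
$k=\kappa(\rho)=\rho+\beta+O(1/\rho)$, for a constant $\beta$. Hence, if
$|\mu|=|a|r^n$ with $r$ large,
\begin{equation}
\lambda_l=\kappa(r\xi_l)=r\xi_l+\beta+O(1/r),
\label{roots}
\end{equation}
where the $\xi_l$ are the vertices of a regular $n$-gon inscribed in the unit
circle. The curve $|\omega(k)|=|a|r^n$ is $k=\kappa(r\e^{i\theta})$. On it
$|\im k|\ge r|\sin\theta|-C$ and $|dk|\le2r\,d\theta$. Its upper and lower parts
$S^\pm$ therefore satisfy Jordan's inequality: for $0<x<L$,
\begin{equation}
\int_{S^+}|\e^{ikx}|\,|dk|\le\frac Cx,\qquad
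\int_{S^-}|\e^{ik(x-L)}|\,|dk|\le\frac C{L-x}.
\label{jordan}
\end{equation}

From now on we order the roots so that $\im\lambda_1\ge\dots\ge\im\lambda_n$.
Let $\gamma=\gamma(\mu)$ be the point of the interval
$[\im\lambda_{N+1},\im\lambda_N]$ nearest to $0$. The choice (\ref{N}) enters
the proof of the Theorem only through the following fact:
\begin{equation}
\gamma(\mu)=0\quad\text{if}\quad\re\mu\le0 .
\label{gamma}
\end{equation}
Indeed, no root is real when $\re\mu<0$, so the number of roots in the upper
half plane is constant there. To compute it, let $\mu\to-\infty$. Then the
$\xi_l$ solve $a\xi^n=-|a|$, and none is real. For even $n$ they come in
opposite pairs. For odd $n$ and $\im a>0$ their arguments are
$(\pi/2+2\pi j)/n$, of which $(n+1)/2$ lie in $(0,\pi)$; for $\im a<0$ they are
the conjugates of these points. So the number is $N$, and (\ref{gamma}) follows
by continuity.

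\section{The determinant $\Delta$}\label{det}

\noindent{\bf Lemma.} {\em There is a sequence $r_m\to\infty$ such that
$\Delta(\omega(k))\ne0$ on the curves $S_m=\{k:|\omega(k)|=|a|r_m^n\}$, and such
that for every $\phi\in C^1[0,L]$}
\begin{equation}
|\Psi^\pm_\phi(k)|\le C_\phi\,\frac{\e^{L|\gamma(\omega(k))|}}{r_m},
\qquad k\in S_m .
\label{est}
\end{equation}

\noindent{\it Proof.} {\it Rescaling.} Choose a basis $v_j$ of $V$ consisting of
monic polynomials of distinct degrees, and a basis $w_j$ of $W$ of the same
kind. Put
$$
\eps_l=\e^{(i\lambda_l+\gamma)L}\quad(l\le N),\qquad
\eps_l=\e^{-(i\lambda_l+\gamma)L}\quad(l>N),
$$
so that $|\eps_l|=\e^{-L|\im\lambda_l-\gamma|}\le1$. Multiply the first $N$
equations (\ref{sys}) by $\eps_l$. As unknowns take the coefficients of
$-\e^{\gamma L}G$ in the basis $r^{-\deg w_j}w_j$, and those of $F$ in the basis
$r^{-\deg v_j}v_j$. The matrix of the system becomes
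\begin{equation}
M=\begin{pmatrix}W_+&E_+V_+\\ E_-W_-&V_-\end{pmatrix}.
\label{M}
\end{equation}
Here $+$ refers to the rows $l\le N$ and $-$ to the rows $l>N$. The matrices
$E_\pm$ are diagonal with entries $\eps_l$. The entries of $V_\pm$ are
$r^{-\deg v_j}v_j(\lambda_l)=\xi_l^{\deg v_j}+O(1/r)$, and likewise for $W_\pm$.
In particular $M$ is bounded.

Integration by parts gives
$|\hat\phi(\lambda)|\le C_\phi\max(1,\e^{L\im\lambda})/|\lambda|$. So the
rescaled right hand sides are at most $C_\phi\max(1,\e^{\gamma L})/r$. If
$M^{-1}$ is bounded, then $F(k)$ and $\e^{\gamma L}G(k)$ obey a bound of the
same form, which gives (\ref{est}). It therefore suffices to find $r_m$ such
that $\det M$ stays away from zero on $S_m$ for large $m$.

\vspace{1mm}
{\it Limits of $M$.} Every sequence $\mu\to\infty$ has a subsequence along which
all the $\xi_l$ and $\eps_l$ converge. We keep the same letters for the limits.
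The vertices $\xi_l$ are ordered by height, so the first $N$ are consecutive
vertices of the polygon, and so are the other $n-N$. Consecutive vertices have
the form $\xi,\xi\zeta,\xi\zeta^2,\dots$ with $\zeta=\e^{2\pi i/n}$. Hence, up to
the order of the rows and nonzero factors in the columns, $W_+$ and $V_-$ are
Vandermonde matrices with nodes $\zeta^{\deg w_j}$ and $\zeta^{\deg v_j}$. In
each matrix the degrees are distinct and less than $n$, so
$$
d=\det W_+\det V_-\ne0 .
$$
If $E_+=0$ or $E_-=0$, then $M$ is block triangular and $\det M=d$.

Otherwise we call the limit {\em critical}. Every vertex with $\eps_l\neq0$ has
height $\lim\gamma/r$, and a horizontal line contains at most two vertices. So
in a critical limit only $\eps_N$ and $\eps_{N+1}$ are nonzero, and $\xi_N$,
$\xi_{N+1}$ have equal height. The determinant is affine in each of $\eps_N$,
$\eps_{N+1}$, and equals $d$ when either vanishes. Hence
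\begin{equation}
\det M=d+d'\eps_N\eps_{N+1},\qquad
\eps_N\eps_{N+1}=\lim\e^{i(\lambda_N-\lambda_{N+1})L}.
\label{crit}
\end{equation}
The numbers $d$, $d'$ depend only on the list $(\xi_l)$. The condition of equal
height leaves finitely many such lists.

\vspace{1mm}
{\it The radii.} In a critical limit exactly $N-1$ vertices lie above $\xi_N$
and $\xi_{N+1}$, so $|\xi_N-\xi_{N+1}|=\sigma:=2\sin(\pi N/n)$. A polygon has
finitely many chord lengths, so this equality already holds far along the
subsequence. By (\ref{roots}), $\lambda_N-\lambda_{N+1}$ then has modulus
$\sigma r+o(1)$. Its imaginary part is bounded, so its real part is
$\pm\sigma r+o(1)$. Take
$$
r_m=r_0+\frac{2\pi m}{\sigma L}.
$$
For these radii, $\eps_N\eps_{N+1}$ is a positive multiple of
$\e^{\pm i\sigma Lr_0}$. Choose $r_0$ so that neither of these two numbers has
the same argument as any of the finitely many numbers $-d/d'$ with $d'\neq0$.
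Then no limit of $\det M$ along the curves $S_m$ is zero. Discarding finitely
many $m$ completes the proof. \hfill$\square$

\section{The integral representation of the solution}\label{integral}

We now prove (\ref{rep}). Orient $S_m$ anticlockwise, and let $S_m^\pm$ be its
upper and lower parts. Let $I_m$ and $\Gamma_m^\pm$ be the parts of $\mathbb R$
and $\Gamma^\pm$ inside $S_m$. By Cauchy's theorem and (\ref{split}),
\begin{align*}
\int_{\Gamma_m^+}\e^{ikx-\omega t}\Phi^+dk
&=-\int_{S_m^+\cap D}\e^{ikx}\bigl(\e^{-\omega t}\tilde f+\Psi^+\bigr)dk,\\
\int_{I_m}\e^{ikx-\omega t}\tilde f\,dk
&=-\int_{S_m^+}\e^{ikx}\,\e^{-\omega t}\tilde f\,dk .
\end{align*}
The difference of the right hand sides is
$$
\int_{S_m^+\setminus D}\e^{ikx}\,\e^{-\omega t}\tilde f\,dk
-\int_{S_m^+\cap D}\e^{ikx}\,\Psi^+dk .
$$
The factor multiplying $\e^{ikx}$ is $O(1/r_m)$ in both integrals: in the first
by (\ref{outside}), and in the second by (\ref{gamma}) and (\ref{est}). So
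(\ref{jordan}) yields
\begin{equation}
\int_{\Gamma_m^+}\e^{ikx-\omega t}\Phi^+dk
=\int_{I_m}\e^{ikx-\omega t}\tilde f\,dk+O(1/r_m).
\label{up}
\end{equation}
In the lower half plane the segment $I_m$ is traversed in the opposite
direction, and the same argument yields
\begin{equation}
\int_{\Gamma_m^-}\e^{ik(x-L)-\omega t}\Phi^-dk
=-\int_{I_m}\e^{ik(x-L)-\omega t}\tilde g\,dk+O(1/r_m).
\label{down}
\end{equation}
By (\ref{gr}), the right hand side of (\ref{rep}), truncated at $S_m$, is
therefore
$$
\int_{I_m}\e^{ikx}\hat q(t,k)\,dk+O(1/r_m).
$$
The endpoints of $I_m$ are $\pm r_m+O(1)$, and $\hat q(t,k)=O(1/k)$ on
$\mathbb R$. By Fourier inversion the last expression tends to $2\pi q(x,t)$,
locally uniformly in $0<x<L$. This proves the Theorem. \hfill$\square$

\vspace{2mm}
{\bf Remark 4.1} The three integrals also converge separately. By (\ref{up}) and
(\ref{down}) it suffices to consider the three integrals on $\mathbb R$. Up to
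$O(k^{-2})$, their integrands are combinations of $k^{-1}\e^{ikp}$ with real
$p\ne0$, and of $k^{-1}\e^{ikp-\omega(k)t}$ with real $p$. Integration by parts
shows that these have convergent integrals at $\pm\infty$.

\vspace{1mm}
{\bf Remark 4.2} A critical limit with $\re\mu\le0$ has $\gamma=0$, hence
$\{\xi_N,\xi_{N+1}\}=\{1,-1\}$. This forces $n$ to be even and $\re a=0$. In all
other cases there are only finitely many poles in $\overline D$, and any radii
can be used in (\ref{rep}).

\vspace{1mm}
{\bf Remark 4.3} The proof of the Theorem also applies when $n=1$. In that case
one block of (\ref{M}) is empty, $M=1$, and we take $\gamma=0$ for
$\re\mu\le0$.

\vspace{2mm}
In the examples we give only $\Phi^-$, since (\ref{data}) implies
$\Phi^+=\hat q_0+\e^{-ikL}\Phi^-$. We suppress the variable $t$.

\subsubsection*{Examples (a) and (b)}
Here the roots are $\pm k$, and $c_0=-k$ in (a), $c_0=ik$ in (b). For the
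Dirichlet problem, (\ref{data}) gives
$$
\Phi^-=c_0\tilde g_0+\frac{P(k)-P(-k)}{\e^{ikL}-\e^{-ikL}},\qquad
P=\hat q_0-c_0(\tilde f_0-\e^{-ikL}\tilde g_0).
$$
The possible poles are the nonzero multiples of $\pi/L$. They lie on
$\partial D$ in (a), and outside $\overline D$ in (b). For (b) with the Robin
conditions $f_1-\alpha_0f_0=h_0$ and $g_1-\alpha_Lg_0=h_L$, we set
$P=\hat q_0-\tilde h_0+\e^{-ikL}\tilde h_L$ and find
$$
\Phi^-=\tilde h_L+(\alpha_L+ik)\,
\frac{(\alpha_0-ik)P(k)-(\alpha_0+ik)P(-k)}
{(\alpha_0+ik)(\alpha_L-ik)\e^{ikL}-(\alpha_0-ik)(\alpha_L+ik)\e^{-ikL}} .
$$

\subsubsection*{Example (c)}
Let $f_0$, $g_0$ and $g_1$ be given. Then $c_0=k^2-1$, $c_1=-ik$, the space $V$
consists of the polynomials of degree at most one, and $W$ of the constants.
With $P=\hat q_0-c_0\tilde f_0+\e^{-ikL}(c_0\tilde g_0+c_1\tilde g_1)$,
$$
\Phi^-=c_0\tilde g_0+c_1\tilde g_1-
\frac{\sum(\lambda_2-\lambda_3)P(\lambda_1)}
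{\sum(\lambda_2-\lambda_3)\e^{-i\lambda_1L}},
$$
where the sums run over cyclic permutations of the roots.

A zero $\mu$ of $\Delta$ is an eigenvalue of $u'''+u'=\mu u$ with
$u(0)=u(L)=u'(L)=0$ (Appendix A). Integration by parts gives
$2\re\mu\int_0^L|u|^2dx=|u'(0)|^2$, so there are no poles in $D$. A pole on
$\partial D$ requires an eigenfunction with $u'(0)=0$. By Rosier \cite{R}, one
exists only if $L=2\pi\sqrt{(j^2+jl+l^2)/3}$ for some positive integers $j,l$.
For all other lengths, $\Gamma^\pm=\partial D^\pm$.

\section{The series representation}\label{series}

\noindent{\bf Proposition 1.} {\em Suppose that $n$ is even, or that
$h_0=h_L=0$. Then, for $0<t\le T$ and locally uniformly in $0<x<L$,}
\begin{equation}
q(x,t)=i\lim_{m\to\infty}\ \sum_{\text{poles inside }S_m}
\Res\bigl(\e^{ikx-\omega(k)t}\Phi^+(t,k)\bigr).
\label{ser}
\end{equation}

Indeed, in both cases $\Psi^\pm=O(1/r_m)$ on the whole of $S_m$. If $n$ is even,
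the polygon is symmetric about the origin, so $\gamma$ is bounded and
(\ref{est}) applies directly.

If $h_0=h_L=0$, only the case $\re\mu>0$ needs attention. Move $\mu$ along its
circle to the imaginary axis, a distance of at most $\frac\pi2\re\mu$. Since
$d\lambda_l/d\mu=O(r^{1-n})$, it follows from (\ref{gamma}) that
$|\gamma(\mu)|\le Cr^{1-n}\re\mu$. Thus $L|\gamma|\le t\re\mu$ for large $r$.
Now $\Phi^\pm=\Psi^\pm_{q_0}$, so (\ref{est}) gives
$\e^{-\omega t}\Phi^\pm=O(1/r_m)$. The bound on $\Psi^\pm$ follows from
(\ref{outside}) and (\ref{split}).

Finally, $\Psi^+=\e^{-ikL}\Psi^-+\hat q(t,k)$ by (\ref{sys}), and $\hat q$ is
entire. Hence
$$
\oint_{S_m}\e^{ikx}\Psi^+dk=\int_{S_m^+}\e^{ikx}\Psi^+dk
+\int_{S_m^-}\e^{ik(x-L)}\Psi^-dk+\int_{I_m}\e^{ikx}\hat q(t,k)\,dk ,
$$
which tends to $2\pi q(x,t)$ by (\ref{jordan}). By (\ref{split}),
$\e^{ikx}\Psi^+$ has the residues appearing in (\ref{ser}). \hfill$\square$

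\vspace{2mm}
In the homogeneous case the factor $\e^{-\omega t}$ acts as in the Abel
summation of eigenfunction expansions, an idea due to Lidskii \cite{Li} and
applied to irregular uncoupled conditions in \cite{KS}.

It is stated in \cite{FP,FS} that third order problems such as example (c) have
no series representation, even with homogeneous boundary conditions.
Proposition 1 shows that for $t>0$ this is not literally correct. The statement
does hold for nonzero boundary data, and at $t=0$, in the following form.

An {\em eigenfunction} is a nonzero solution of $\omega(-i\partial_x)u=\mu u$
which satisfies the homogeneous boundary conditions. An {\em eigenfunction
series} is a series $u_0+\sum_{j\ge1}u_j$ in which the $u_j$, $j\geq1$, are
multiples of eigenfunctions with distinct eigenvalues, and $u_0$ is any entire
function satisfying the homogeneous boundary conditions. The term $u_0$ leaves
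room for associated functions. We show in Appendix A that the series of residues
of $\e^{ikx-\omega t}\Phi^+$, grouped by the value of $\omega(k)$, is an
eigenfunction series.

\vspace{2mm}
\noindent{\bf Proposition 2.} {\em Let $n\ge3$ be odd, and consider the end of
the interval which carries $(n+1)/2$ conditions. If an eigenfunction series
converges to $\phi\in C^n[0,L]$ locally uniformly on $(0,L)$, then $\phi$ is
analytic at that end and satisfies the homogeneous conditions there.}

\vspace{2mm}
Thus $q(\cdot,t)$ is not the sum of any such series if the data at that end are
nonzero at time $t$. The solution $q\equiv1$ of example (c) is an instance.
Likewise, a general smooth compatible $q_0$ has no eigenfunction expansion. This
phenomenon is classical \cite{J,H,K,Pa}; Appendix B derives it from the
Vandermonde matrix $W_+$.

\section{Conclusions}
The representation (\ref{rep}) follows from the global relation, the
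estimate (\ref{est}) and Cauchy's theorem. The number $\gamma$ explains the
difference between the cases. It vanishes in $D$, which gives the integral. It
is bounded everywhere for even order, which gives the series. For odd order it
is unbounded outside $D$, and the resulting growth is offset by
$\e^{-\omega t}$ when the boundary conditions are homogeneous.

We end with two remarks on scope.

{\bf (1)} The Theorem represents a given solution, and hence proves uniqueness.
It makes no claim about existence; for well-posedness see \cite{P04,S13}.

{\bf (2)} Coupled boundary conditions are not covered by the Theorem. In the
periodic case $\tilde f=\tilde g$, and (\ref{gr}) at $k\in(2\pi/L)\mathbb Z$
gives the Fourier series of $q$ directly.

\section*{Appendix}
\subsection*{A. The zeros of $\Delta$ and the eigenvalues}
None of the following facts is used in the proof of the Theorem.

\vspace{1mm}
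{\it The zeros of $\Delta$ are the eigenvalues.} Up to sign, $\Delta(\mu)$ is
the determinant of the divided differences of the functions $v_j(\lambda)$ and
$\e^{-i\lambda L}w_j(\lambda)$ at the roots, even when some roots coincide. So
it vanishes exactly when $F-\e^{-i\lambda L}G$ is divisible by
$\omega(\lambda)-\mu$ for some nonzero pair $(F,G)\in V\times W$. If
$\omega(-i\partial_x)u=\mu u$, and $u$ has Cauchy data $y$ at $0$ and $z$ at
$L$, then (\ref{div}) gives
$$
X_y(\lambda)-\e^{-i\lambda L}X_z(\lambda)=(\mu-\omega(\lambda))\hat u(\lambda).
$$
Thus an eigenfunction produces such a pair. Conversely, given a pair, take the
solution $u$ with $X_y=F$. Then $X_z-G$ has degree less than $n$ and is
divisible by $\omega-\mu$. So $X_z=G$, and $u$ is an eigenfunction.

Since $|\Delta(\mu)|\le C\e^{Cr}$, Jensen's formula shows that there are $O(r)$
eigenvalues with $|\mu|\le|a|r^n$.

\vspace{1mm}
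{\it The large zeros are simple.} Suppose that there are multiple zeros
$\mu=a\rho^n\to\infty$, and pass to a subsequence as in section \ref{det}.
Replace $\rho$ by $\rho+\tau$, $|\tau|\le1$, keeping $r$, $\gamma$ and the labels
of the roots fixed. Each $\lambda_l$ moves by $\zeta_l\tau+o(1)$, where the
$\zeta_l$ are distinct roots of unity, which we may assume constant along the
subsequence. As in (\ref{crit}), $\det M$ converges uniformly in $\tau$ to
$d+d''\e^{i(\zeta_N-\zeta_{N+1})L\tau}$, with $d\ne0$ and $d''$ possibly zero.
This function has no multiple zero, a contradiction.

\vspace{1mm}
{\it The residues form an eigenfunction series.} Let $\mu$ be large, and let
$u=\sum_lb_l\e^{i\lambda_l(x-L)}$ have Cauchy data $z$ at $L$. By (\ref{cj}),
\begin{equation}
X_z(\lambda_l)=i\omega'(\lambda_l)b_l .
\tag{A.1}\label{coef}
\end{equation}
So $u$ satisfies the homogeneous conditions at $L$ exactly when
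$b_l=G(\lambda_l)/\omega'(\lambda_l)$ for some $G\in W$. The same holds at $0$,
with $V$ in place of $W$ and $x$ in place of $x-L$.

The residues in question are those of $\e^{ikx}\Psi^+$, or equally of
$\e^{ik(x-L)}\Psi^-$. Changing variable from $k$ to $\mu$, their sum inside $S_m$
is
$$
\frac1{2\pi i}\oint_{|\mu|=|a|r_m^n}\sum_l\frac{G(\lambda_l)}{\omega'(\lambda_l)}
\e^{i\lambda_l(x-L)}\,d\mu ,
$$
with $G$ from (\ref{sys}). This is an entire function of $x$ satisfying the
homogeneous conditions at $L$. The corresponding formula with $F$ gives the
conditions at $0$. We take this sum, for one large $m$, as $u_0$. Each remaining
zero of $\Delta$ is simple, so it contributes the residue in $\mu$ of the
integrand at a simple pole. That residue solves $\omega(-i\partial_x)u=\mu u$
and satisfies both sets of conditions.

\subsection*{B. Proof of Proposition 2}
Replacing $x$ by $L-x$ if necessary, we may assume that $N=(n-1)/2$, so that the
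end in question is $L$. Let $u=\sum_lb_l\e^{i\lambda_l(x-L)}$ be a term of the
series with a large eigenvalue $\mu$, where $|\mu|=|a|r^n$. We use three facts.

{\bf (i)} We have $\max_l|b_l|\le C\max_{l\le N}|b_l|$. This follows from
(\ref{coef}), because $X_z\in W$, the numbers $|\omega'(\lambda_l)|$ are
comparable, and every limit of $W_+$ is invertible.

{\bf (ii)} We have $\im\lambda_l\ge cr$ for $l\le N$, where
$c=\frac12\sin(\pi/2n)$. Indeed, the closed arc of the unit circle on which
$\im\xi\ge2c$ has length $2\pi N/n$, so it contains at least $N$ vertices.

{\bf (iii)} We have $\max_l|b_l\e^{-i\lambda_lL/2}|\le C\max_{[L/2,3L/4]}|u|$.
To see this put $x=L/2+s/r$. The numbers $\lambda_l/r$ are bounded and uniformly
separated, so by compactness the functions $\e^{i\lambda_ls/r}$ are uniformly
linearly independent on $0\le s\le1$.

The terms of the series are uniformly bounded on $[L/2,3L/4]$. Hence (i)--(iii)
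give $|b_l|\le C\e^{-crL/2}$ for every $l$. Since $|\lambda_l|\le2r$, it follows
that $|u(x)|\le C\e^{-crL/4}$ in the complex disc $|x-L|\le cL/8$. By the count
of eigenvalues in Appendix A, the series converges uniformly in this disc. Its
sum is therefore analytic at $L$, and may be differentiated term by term there.
So $\phi$ is analytic at $L$ and satisfies the homogeneous conditions at $L$.
\hfill$\square$

\end{document}
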